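# Markov Chain Analysis of Steepest Descent with Random Relaxation on Smooth Convex Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study steepest descent in which the exact step length is multiplied, at each iteration, by a factor drawn uniformly from $[0,2]$. Raydan and Svaiter introduced this method in 2002 and found it far faster than the exact line search. To our knowledge, the rates proved for it so far are of order $1/\kappa$, where $\kappa$ is the condition number. We prove that its almost sure asymptotic rate has the accelerated order $1/\sqrt\kappa$.

On a quadratic function the normalized gradient is a Markov chain. With two eigenvalues, a drift condition gives the stability of this chain and a law of large numbers gives the rate. With an arbitrary spectrum and large $\kappa$, we show that the intermediate eigenvalues die out. For almost every starting point the rate then depends on $\kappa$ alone, and it is equivalent to $c_*/\sqrt\kappa$ with $0.58<c_*<0.88$. The accelerated bound extends to every continuously differentiable convex function with a positive definite Hessian at its minimizer. The method is monotone and uses neither momentum nor curvature bounds.

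**Keywords:** steepest descent, random relaxation, acceleration, Markov chains, drift conditions.

## 1 Introduction

Gradient methods minimize a function $f:\mathbb R^n\to\mathbb R$ by moving along $-\nabla f$, and differ only in the length of their steps. We say that a method has *rate* $\rho$ if its distance to the minimizer after $t$ iterations is $e^{-\rho t+o(t)}$.

The oldest rule, due to Cauchy, minimizes $f$ along the line. On a quadratic with condition number $\kappa$ its worst-case rate is about $2/\kappa$, and the gradient settles into a zigzag between the two extreme eigenspaces (Akaike, 1959). The same worst case holds for smooth strongly convex functions (de Klerk et al., 2017). The Chebyshev iteration has rate about $2/\sqrt\kappa$, and rates of this order are called accelerated.

Raydan and Svaiter (2002) broke the zigzag by multiplying the Cauchy step by a uniform random number in $[0,2]$. They proved convergence on quadratics and observed a large gain in speed. Related rules were examined numerically by Pronzato et al. (2000) and by van den Doel and Ascher (2012), who point out that theory does not account for their performance. The known estimates for relaxed steps bound one iteration at a time and give rates of order $1/\kappa$; see MacDonald et al. (2024) for fixed relaxation. To our knowledge it has remained open, even in dimension two, whether random relaxation improves this order.

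Acceleration through step lengths alone is known for rules that are built from the spectral interval. On quadratics, Chebyshev steps achieve it (Young, 1953). So do independent steps whose reciprocals follow the arcsine law (Kalousek, 2017), a result that Altschuler and Parrilo (2024) extend to separable functions. Pronzato and Zhigljavsky (2011) estimate the interval during the run on quadratics. On general smooth strongly convex functions, the silver schedule uses both curvature bounds and attains the order $\kappa^{-0.787}$ (Altschuler and Parrilo, 2023). The rule of Raydan and Svaiter contains no such information, so the law of its steps has to be derived from its dynamics.

We determine the asymptotic rate of this rule and show that it is accelerated:

- On every quadratic with $\kappa$ above an absolute constant, and for almost every starting point, the rate is a number $\rho(\kappa)\sim c_*/\sqrt\kappa$. It depends neither on the dimension nor on the other eigenvalues (Theorems 1 and 2).
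- On every continuously differentiable convex function with a positive definite Hessian at its minimizer, and for every starting point, the rate is at least $c/\sqrt\kappa$. Here $c>0$ is absolute and $\kappa$ is the condition number of that Hessian (Theorem 3).

These statements are almost sure and asymptotic. We prove no bound for a given finite number of iterations.

Our method comes from the analysis of evolution strategies by Chotard, Auger and Hansen (2015); see also Touré et al. (2023). They normalize the state by its scale to obtain a Markov chain, prove its stability with a drift function of the form $\delta^\alpha+\delta^{-\alpha}$, and obtain a geometric rate from the law of large numbers. We apply this to the normalized gradient, whose use goes back to Akaike. We also borrow logarithmic potentials from the work on arcsine steps, and invasion rates from stochastic population dynamics (Schreiber et al., 2011).

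Section 2 defines the algorithm and the chain, and Section 3 relates rates to invariant measures. Section 4 treats two eigenvalues, Section 5 an arbitrary spectrum, and Section 6 non-quadratic functions. Section 7 discusses the results. One technical lemma is proved in the appendix.

### Notations

We write $\|\cdot\|$ for the Euclidean norm and $\ln^+$ for $\max(\ln,0)$. The variables $\theta,\theta_0,\theta_1,\dots$ are independent and uniform on $[0,2]$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. "For small $a$" means for all $a$ below an absolute constant.

## 2 Problem statement and algorithm definition

### 2.1 Steepest descent with random relaxation

Let $f$ be convex and continuously differentiable. We assume that it has a minimizer $x^*$ at which $\nabla f$ is differentiable, with positive definite derivative $A$. Then $x^*$ is the only minimizer and the sublevel sets of $f$ are compact. We denote by $\kappa$ the condition number of $A$.

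For $x\neq x^*$, the steps that do not increase $f$ form an interval,
$$\{\alpha\ge0: f(x-\alpha\nabla f(x))\le f(x)\}=[0,\bar\alpha(x)].$$
The algorithm draws its step uniformly from this interval. Starting from $X_0\ne x^*$, and with $G_t=\nabla f(X_t)$,
$$X_{t+1}=X_t-\alpha_tG_t,\qquad \alpha_t=\tfrac12\theta_t\,\bar\alpha(X_t).\tag{1}$$
On a quadratic, $\bar\alpha/2$ is the Cauchy step, so (1) is exactly the method of Raydan and Svaiter.

The step can be drawn without computing $\bar\alpha$. Find a length $B$ that increases $f$, for instance by doubling. Then multiply it by independent uniform numbers in $[0,1]$ until $f$ no longer increases. The outcome is uniform on $[0,\bar\alpha]$, and the expected number of trials is $1+\ln(B/\bar\alpha)$. This is the shrinkage procedure of Neal (2003), so (1) can also be read as gradient descent with random backtracking.

### 2.2 Quadratic function and normalized gradient

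Until Section 6 we take $f(x)=\frac12x^\top Ax$. Then
$$G_{t+1}=(I-\alpha_tA)G_t,\qquad \alpha_t=\frac{\theta_t}{\mu_t},\qquad \mu_t=\frac{G_t^\top AG_t}{\|G_t\|^2}.$$

Let $\lambda_1<\dots<\lambda_d$ be the distinct eigenvalues whose eigenspaces are not orthogonal to $G_0$. The others play no role. For almost every $X_0$ we have $\lambda_d/\lambda_1=\kappa$. Multiplying $f$ by a constant leaves the iterates unchanged, so we take $\lambda_d=1$.

Let $u_{t,i}$ be the norm of the projection of $G_t$ on the $i$-th eigenspace. It satisfies
$$u_{t+1,i}=|1-\alpha_t\lambda_i|\,u_{t,i}.\tag{2}$$
Set $\nu_{t,i}=u_{t,i}^2/\|G_t\|^2$ and $\mu(\nu)=\sum_i\lambda_i\nu_i$. Then $\mu_t=\mu(\nu_t)$ and
$$\nu_{t+1,i}=\frac{(1-\theta_t\lambda_i/\mu(\nu_t))^2\,\nu_{t,i}}{\sum_j(1-\theta_t\lambda_j/\mu(\nu_t))^2\,\nu_{t,j}}.\tag{3}$$

Thus $(\nu_t)$ is a homogeneous Markov chain on the compact probability simplex $\Delta\subset\mathbb R^d$. The denominator in (3) vanishes only if $\nu_t$ is a vertex and $\theta_t=1$. By dominated convergence, the transition kernel $P$ therefore preserves continuous functions.

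For nonempty $I\subset\{1,\dots,d\}$, let $\Delta_I$ be the set of $\nu\in\Delta$ whose positive coordinates are exactly those in $I$. These *faces* partition $\Delta$. Almost surely the chain never leaves the face in which it starts.

## 3 Preliminary results and definitions

### 3.1 Expected logarithmic changes

Given the past, the expectation of $\ln|1-\alpha_t\lambda|$ is $\psi(\lambda/\mu_t)$, where
$$\psi(b)=\mathbf E\ln|1-\theta b|=\frac{2b-1}{2b}\ln|2b-1|-1.\tag{4}$$
The function $\psi$ is continuous on $[0,\infty)$, with $\psi(0)=0$. It decreases on $[0,\frac12]$, is at most $-1$ on $[\frac12,1]$, and increases strictly on $[1,\infty)$ from $\psi(1)=-1$.

Expanding $f$ along the line gives
$$\frac{f(X_{t+1})}{f(X_t)}=1-\frac{\theta_t(2-\theta_t)}{\gamma(\nu_t)},\qquad \gamma(\nu)=\mu(\nu)\sum_i\frac{\nu_i}{\lambda_i}\ge1.$$
This ratio lies in $[(1-\theta_t)^2,1]$. Hence
$$\phi(\nu)=\tfrac12\,\mathbf E\ln\big(1-\theta(2-\theta)/\gamma(\nu)\big)$$
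is continuous on $\Delta$. Since $\mu\le1$ and $\mathbf E\,\theta(2-\theta)=2/3$,
$$\phi(\nu)\le-\tfrac13\min\{\lambda_i:\nu_i>0\}.\tag{5}$$

**Lemma 1.** *For every initial law and every $\lambda>0$, almost surely*
$$\frac1t\sum_{k<t}\ln|1-\alpha_k\lambda|=\frac1t\sum_{k<t}\psi\Big(\frac\lambda{\mu_k}\Big)+o(1),\qquad \frac1t\ln\|G_t\|=\frac1t\sum_{k<t}\phi(\nu_k)+o(1).\tag{6}$$
*Moreover, almost surely every weak limit point of the empirical measures $\frac1t\sum_{k<t}\delta_{\nu_k}$ is invariant for $P$.*

*Proof.* We use the strong law for martingales whose increments have uniformly bounded second moments. It applies to $\ln|1-\alpha_k\lambda|-\psi(\lambda/\mu_k)$, because $\mu_k\in[\lambda_1,1]$. It also applies to $\frac12\ln(f(X_{k+1})/f(X_k))-\phi(\nu_k)$. Since $f(X_t)/\|G_t\|^2$ is bounded above and below, (6) follows.

The last claim is the argument of Breiman (1960). Apply the same law to $F(\nu_{k+1})-PF(\nu_k)$, for $F$ in a countable dense set of continuous functions. As $PF$ is continuous, every limit point gives $F$ and $PF$ the same integral. ∎

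Combining (2) and (6), for every $i$ with $\nu_{0,i}>0$,
$$\frac1{2t}\ln\nu_{t,i}=\frac1t\sum_{k<t}\Big[\psi\Big(\frac{\lambda_i}{\mu_k}\Big)-\phi(\nu_k)\Big]+o(1)\quad\text{almost surely.}\tag{7}$$

### 3.2 Invariant measures

For an invariant probability measure $\Pi$, define
$$h_\Pi(\lambda)=\int\psi\big(\lambda/\mu(\nu)\big)\,\Pi(d\nu),\qquad R_\Pi=\int\phi\,d\Pi.$$
The difference $h_\Pi(\lambda)-R_\Pi$ is an invasion rate. It measures how fast a very small component with eigenvalue $\lambda$ would grow relative to the gradient.

**Lemma 2.** *Let $\Pi$ be invariant and carried by $\Delta_I$. Then $h_\Pi(\lambda_i)=R_\Pi$ for $i\in I$, and $h_\Pi(\lambda_l)>R_\Pi$ for $l>\max I$.*

*Proof.* Start the chain from $\Pi$ and let $i\in I$. By stationarity, the left side of (7) tends to zero in probability. The averages on the right are bounded and have expectation $h_\Pi(\lambda_i)-R_\Pi$, which must therefore vanish.

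For $i=\max I$ we have $\lambda_i/\mu\ge1$ on $\Delta_I$. The second claim follows because $\psi$ increases strictly on $[1,\infty)$. ∎

## 4 Two-eigenvalue case

Let $d=2$, with $\lambda_1=a$ and $\lambda_2=1$. The state is described by $s_t=u_{t,2}/u_{t,1}\in(0,\infty)$, and
$$s_{t+1}=s_t\frac{|1-\alpha_t|}{|1-a\alpha_t|},\qquad \alpha_t=\frac{\theta_t}{\mu_a(s_t)},\qquad \mu_a(s)=\frac{a+s^2}{1+s^2}.\tag{8}$$
This also defines a chain for $a=0$, which will describe the limit $\kappa\to\infty$. We write $P_a$ for the kernel of (8).

### 4.1 Study of the stability of $(s_t)$

We use Harris's theorem in the following form (Hairer and Mattingly, 2011). Suppose that a kernel $P$ satisfies $PV\le qV+K$, with $V\ge0$ and $q<1$. Suppose also that the laws $P(s,\cdot)$ dominate a common nonzero measure as $s$ ranges over $\{V\le K'\}$, for some $K'>2K/(1-q)$. Then $P$ has a unique invariant probability measure, and $P^t(s,\cdot)$ converges to it in total variation for every $s$.

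**Proposition 1.** *For small $a\ge0$, the chain (8) has a unique invariant probability measure $\omega_a$. The law of large numbers holds for bounded measurable functions from every starting point. Moreover*
$$\int\big(s^{3/4}+s^{-3/4}\big)\,\omega_a(ds)\le C,\tag{9}$$
*and $\omega_a\to\omega_0$ weakly as $a\to0$.*

*Proof.* Let $s'$ be the successor of $s$. Write $\mu=\mu_a(s)$ and $\alpha=\theta/\mu$.

*Drift near zero.* We have $|1-a\alpha|\le1$, because $a\le\mu$. Also
$$\mathbf E|1-\alpha|^{-3/4}=2\mu\big(1+(2/\mu-1)^{1/4}\big)\le5\mu^{3/4}.$$
Since $\mu/s\le a/s+1/2$, it follows that
$$\mathbf E\,s'^{-3/4}\le5a^{3/4}s^{-3/4}+5.$$

*Drift near infinity.* We have $|1-\alpha|\le2/\mu$. Also $\mathbf E|1-a\alpha|^{-3/4}\le C$, because $a/\mu\in[0,1]$. Hence
$$\mathbf E\,s'^{3/4}\le C(s/\mu)^{3/4}\le C(s+1/s)^{3/4}.$$
As $(a,s)\to(0,\infty)$, the ratio $s'/s$ tends to $|1-\theta|$ uniformly in $\theta$, and $\mathbf E|1-\theta|^{3/4}=4/7<2/3$. So there is an absolute constant $C_1$ such that, for small $a$ and all $s$,
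$$\mathbf E\,s'^{3/4}\le\tfrac23s^{3/4}+C_1(1+s^{-3/4}).$$

Take $V(s)=s^{3/4}+3C_1s^{-3/4}$. If in addition $15a^{3/4}\le1$, the two estimates give
$$P_aV\le\tfrac23V+16C_1.\tag{10}$$

*Minorization.* The map $\alpha\mapsto s(1-\alpha)/(1-a\alpha)$ sends $(0,1)$ bijectively onto $(0,s)$. Its derivative is at most $s/(1-a)$ in absolute value. So $s'$ has density at least $\mu(1-a)/(2s)$ on $(0,s)$. The sublevel sets of $V$ are compact in $(0,\infty)$, and Harris's theorem applies. Iterating (10) gives (9).

*Law of large numbers.* By uniqueness, $\omega_a$ is ergodic. Convergence of the averages to their stationary mean is thus a shift-invariant event of probability one under $\omega_a$. Convergence in total variation gives it probability one from every starting point.

*Continuity in $a$.* By (9), the family $(\omega_a)$ is tight. For bounded continuous $F$, dominated convergence shows that $(a,s)\mapsto P_aF(s)$ is continuous. Every limit point of $\omega_a$ as $a\to0$ is therefore invariant for $P_0$, and equals $\omega_0$. ∎

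The estimates below involve two averages,
$$p_a=\int\frac{s}{1+s^2}\,\omega_a(ds),\qquad \beta_a=\int\frac1{2+s^2}\,\omega_a(ds).$$
They tend to $p_0$ and $\beta_0$ as $a\to0$.

For $a=0$, the successor of a state $r$ is $|r-\theta(r+1/r)|$. Its density is
$$s\mapsto\frac{\mathbf 1_{\{s<r\}}+\mathbf 1_{\{s<\hat r\}}}{r+\hat r},\qquad\text{where }\hat r=r+\frac2r.\tag{11}$$

**Lemma 3.** *The measure $\omega_0$ has a density bounded by $p_0$, and*
$$\frac{2}{\pi\big(\sqrt2+\ln(1+\sqrt2)\big)}\le p_0\le\frac5{12},\qquad \beta_0<\frac13.$$

*Proof.* The density (11) is at most $2/(r+\hat r)=r/(1+r^2)$. Integrating against $\omega_0(dr)$ proves the first claim.

By invariance,
$$p_0=\int\frac{\ln(1+r^2)+\ln(1+\hat r^2)}{2(r+\hat r)}\,\omega_0(dr).$$
The function $5r/6-\ln(1+r^2)$ vanishes at $0$. Its only local minimum in $(0,\infty)$ is at $(6+\sqrt{11})/5$, where it exceeds $0.05$. So it is nonnegative, and $p_0\le5/12$.

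Among densities bounded by $5/12$, the mean of a decreasing function is largest for the uniform density on $[0,12/5]$. Since $12/(5\sqrt2)<\sqrt3$,
$$\beta_0\le\frac5{12\sqrt2}\arctan\frac{12}{5\sqrt2}<\frac{5\pi}{36\sqrt2}<\frac13.$$

Finally, $\ln s$ is integrable by (9), so its stationary increment $\int\psi(1+s^{-2})\,\omega_0(ds)$ is zero. The function $\psi(1+s^{-2})+1$ is nonnegative. Using (4) and the bound on the density,
$$1\le p_0\int_0^\infty\frac12\Big(1+\frac1{1+s^2}\Big)\ln\Big(1+\frac2{s^2}\Big)\,ds=p_0\,\frac\pi2\big(\sqrt2+\ln(1+\sqrt2)\big).\qquad ∎$$

### 4.2 Convergence rate

For $a>0$, we identify $\omega_a$ with the corresponding invariant measure of $(\nu_t)$ and write $h_a$ for $h_{\omega_a}$. Lemma 2 gives
$$h_a(a)=h_a(1)=R_{\omega_a}.$$

We study $h_a$ through the logarithmic potential
$$U_a(x)=\int\ln\Big|1-\frac{x}{\mu_a(s)}\Big|\,\omega_a(ds).$$
Because $\theta$ is uniform, Fubini's theorem gives
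$$h_a(\lambda)=\frac1{2\lambda}\int_0^{2\lambda}U_a(x)\,dx.\tag{12}$$

For $0\le x<1$, let $z$ be a real or purely imaginary number with $z^2=(x-a)/(1-x)$. Then
$$1-\frac{x}{\mu_a(s)}=(1-x)\,\frac{s^2-z^2}{s^2+a}.$$
Consequently,
$$U_a(x)=\ln(1-x)+\Lambda_a(z)-\Lambda_a(i\sqrt a),\qquad \Lambda_a(z)=\int\ln\Big|1-\frac{z^2}{s^2}\Big|\,\omega_a(ds).\tag{13}$$

**Lemma 4.** *For small $a>0$ and all $w\in[0,2]$,*
$$-Ca^{3/4}\le\Lambda_a(w)\le\tfrac32\beta_aw^2+Ca^{3/4},\qquad |\Lambda_a(iw)-\pi p_aw|\le w^2+Ca^{3/4}.$$

The proof is given in the appendix. The essential point is that the bound for real arguments has no term linear in $w$.

**Theorem 1.** *For small $a>0$, put $\rho(1/a)=-h_a(a)$. On a quadratic with eigenvalues $a$ and $1$, and for every $s_0\in(0,\infty)$, almost surely*
$$\frac1t\ln\|G_t\|\longrightarrow-\rho(1/a).$$
*Furthermore,*
$$\lim_{\kappa\to\infty}\sqrt\kappa\,\rho(\kappa)=c_*:=\frac{2\pi}3p_0,\qquad 0.58<c_*<0.88.$$

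*Proof.* The first limit follows from (6), Proposition 1 and the identity $R_{\omega_a}=h_a(a)$.

By (13) and Lemma 4, uniformly for $x\in[0,2a]$,
$$U_a(x)=\pi p_a\Big(\sqrt{\max(a-x,0)}-\sqrt a\Big)+O(a^{3/4}).$$
Inserting this in (12) gives
$$h_a(a)=-\frac{2\pi}3p_a\sqrt a+O(a^{3/4}).\tag{14}$$
Since $p_a\to p_0$, the second limit follows. The bounds on $c_*$ come from Lemma 3. ∎

The next proposition shows that the two-eigenvalue regime damps every intermediate eigenvalue faster than the extreme ones. It is what allows us to pass to a general spectrum.

**Proposition 2.** *There is an absolute constant $a_0\in(0,1)$ such that the preceding results hold for $0<a\le a_0$, and for these $a$*
$$h_a(\lambda)>h_a(a)\quad\text{if }0<\lambda<a,\qquad\quad h_a(\lambda)<h_a(a)\quad\text{if }a<\lambda<1.$$

*Proof.* Define
$$\eta(x)=\ln(1-x)+\frac{x}{2(1-x)}\quad\text{on }[0,\tfrac34],\qquad\quad \eta(x)=0.29\quad\text{on }(\tfrac34,1].$$
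We first show that, for small $a$,
$$U_a(x)-h_a(a)<\eta(x)\qquad\text{for }a\le x\le1.\tag{15}$$

For $x\in[a,\frac34]$, the number $z$ in (13) is real and $z^2\le x/(1-x)\le3$. By Lemma 3, $\beta_a\le1/3$ for small $a$. Lemma 4 and (14) then give
$$U_a(x)-h_a(a)\le\eta(x)-\frac\pi3p_a\sqrt a+Ca^{3/4}.$$
The right side is less than $\eta(x)$ for small $a$, because $p_a\to p_0>0$.

For $x\in(\frac34,1]$, we have $1-x/\mu_a(s)\le\frac14$ and $x/\mu_a(s)-1\le s^{-2}$. Hence
$$U_a(x)\le-\ln4+2\int\ln^+(2/s)\,\omega_a(ds).$$
By (9) and weak convergence, the integral tends to its value at $a=0$. By Lemma 3, that value is at most $p_0\int_0^2\ln(2/s)\,ds=2p_0\le5/6$. Since $5/3-\ln4<0.281$ and $h_a(a)\to0$, this proves (15).

On $[0,\frac34]$ we have $\eta=v/2-\ln(1+v)$ with $v=x/(1-x)$, and this is convex in $v$. So $\eta$ is negative on an interval $(0,x_1)$, with $\frac12<x_1<\frac34$, and positive on $(x_1,1]$. Also
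$$\int_0^1\eta(x)\,dx=\frac34\ln4-\frac98+\frac{0.29}4<-0.01.$$
For small $a$, it follows that
$$\int_{2a}^y\eta(x)\,dx<0\qquad\text{for every }y\in(2a,1].\tag{16}$$

By (12), for every $\lambda>0$,
$$2\lambda\big(h_a(\lambda)-h_a(a)\big)=\int_{2a}^{2\lambda}\big(U_a(x)-h_a(a)\big)\,dx.\tag{17}$$
We distinguish four ranges.

- If $a<\lambda\le\frac12$, the right side of (17) is negative by (15) and (16).
- If $\frac12<\lambda<1$, the properties of $\psi$ give $\psi(\lambda b)<\psi(b)$ for all $b>1$. Hence $h_a(\lambda)<h_a(1)=h_a(a)$.
- If $a/2\le\lambda<a$, the integrand in (17) is negative by (15) and the limits of integration are reversed. Hence $h_a(\lambda)>h_a(a)$.
- If $\lambda<a/2$, then $h_a(\lambda)\ge h_a(a/2)>h_a(a)$, because $\mu_a\ge a$ and $\psi$ decreases on $[0,\frac12]$. ∎

## 5 Arbitrary spectrum

We return to the chain $(\nu_t)$ with any number $d$ of eigenvalues. We first rule out stationary regimes in which an intermediate eigenvalue survives.

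**Proposition 3.** *Let $I$ contain $d$ and at least two other indices, and suppose that $b=\min_{i\in I}\lambda_i\le a_0$. Then no invariant probability measure is carried by $\Delta_I$.*

*Proof.* Let $j=\min I$, and call the indices of $I\setminus\{j,d\}$ *interior*. For a state in $\Delta_I$, put
$$s=u_d/u_j,\qquad e=\max_{i\text{ interior}}(u_i/u_j)^2.$$
We show that, from every point of $\Delta_I$, the interior coordinates of $\nu_t$ tend to zero with positive probability. This suffices. Indeed, under an invariant measure $\Pi$ on $\Delta_I$, the probability that $\nu_{t,i}\to0$ is at most $\Pi(\nu_i\le\varepsilon)$ for every $\varepsilon>0$, and so it is zero.

*Step 1: coupling with two eigenvalues.* Let $Q_s$ be the law of the steps $(\tilde\alpha_t)$ of the chain (8) with $a=b$, started at $s$. Let $\tilde\mu_t$ be its Rayleigh quotients. Define
$$D_t=\sum_{i\text{ interior}}\ \prod_{k<t}\frac{(1-\tilde\alpha_k\lambda_i)^2}{(1-\tilde\alpha_kb)^2},\qquad D=\sum_{t\ge0}D_t.$$
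By (6) and Propositions 1 and 2, each product decays geometrically. Hence $Q_s(D<\infty)=1$ for every $s$.

Start the full chain from a state with ratio $s$ and with $e\le\delta$. Couple its steps maximally with $(\tilde\alpha_t)$ until they first differ. While they agree, the two processes have the same ratio $u_d/u_j$, and the total interior weight of $\nu_t$ is at most $\delta D_t$. Therefore $|\mu_t-\tilde\mu_t|\le\delta D_t$.

The uniform laws on $[0,2/\mu_t]$ and $[0,2/\tilde\mu_t]$ are at total variation distance
$$\frac{|\mu_t-\tilde\mu_t|}{\max(\mu_t,\tilde\mu_t)}\le\frac{\delta D_t}b.$$
The variable $D_t$ depends only on earlier steps. So, for any $B>0$, the first disagreement occurs at a time $t$ with $\sum_{k\le t}D_k\le B$ with probability at most $\delta B/b$. Consequently, the interior coordinates tend to zero with probability at least
$$Q_s(D\le B)-\delta B/b.\tag{18}$$

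*Step 2: reaching a state where (18) is positive.* Fix any point of $\Delta_I$, with ratio $s_0$. Choose $B$ so large that
$$E=\{s\in(0,s_0/2):Q_s(D\le B)\ge\tfrac12\}$$
has positive Lebesgue measure. Put $\delta=b/(4B)$.

In every state, the step has density at least $b/2$ on $(0,2)$. The particular step $2/(1+b)$ leaves $s$ unchanged and multiplies $e$ by at most a fixed factor less than one. Take sufficiently many consecutive steps close enough to this value. With positive probability, the chain then reaches a state with $s>s_0/2$ and $e\le\delta$.

One further step $\alpha\in(0,1)$ does not increase $e$. As in the proof of Proposition 1, it gives the new ratio a positive density on $(0,s)$. So the chain reaches $\{s\in E,\ e\le\delta\}$ with positive probability. There (18) is at least $1/4$. ∎

We can now identify the limit of the empirical measures, and with it the rate.

**Theorem 2.** *There is an absolute constant $\kappa_0$ with the following property. Consider the algorithm (1) on a strictly convex quadratic, in any dimension, and suppose that $\lambda_d/\lambda_1\ge\kappa_0$. Then, almost surely,*
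$$\lim_{t\to\infty}\frac1t\ln\|X_t-x^*\|=-\rho(\lambda_d/\lambda_1),$$
*where $\rho$ is the function of Theorem 1. Moreover, $\nu_{t,i}\to0$ geometrically for every $1<i<d$.*

*Proof.* Choose $a_1\in(0,a_0/2]$ such that $\psi(a_1/a_0)>-a_0/3$, and put $\kappa_0=1/a_1$. With our normalization, $\lambda_1\le a_1$.

Consider a trajectory on which the conclusions of Lemma 1 hold for all the $\lambda_i$. Let $\Pi$ be a limit point of its empirical measures. Since $\nu_{t,i}\le1$, passing to the limit in (7) gives
$$h_\Pi(\lambda_i)-R_\Pi\le0\qquad\text{for all }i.\tag{19}$$
The faces partition $\Delta$ and are preserved by the chain. We can therefore write $\Pi=\sum_Ic_I\Pi_I$, where the sum is over the faces of positive mass and $\Pi_I$ is invariant and carried by $\Delta_I$. The left side of (19) is linear in $\Pi$.

*The largest eigenvalue is present.* By Lemma 2, $h_{\Pi_I}(1)-R_{\Pi_I}$ is zero if $d\in I$ and positive otherwise. So (19) with $i=d$ forces $d\in I$ for every face in the sum.

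*The smallest eigenvalue is present.* If $1\in I$, then $h_{\Pi_I}(\lambda_1)=R_{\Pi_I}$. Suppose that $1\notin I$, and let $b=\min_{i\in I}\lambda_i>\lambda_1$. There are two cases.

- If $b\le a_0$, Propositions 3 and 1 show that $I$ has two elements and that $\Pi_I=\omega_b$. By Proposition 2, $h_{\Pi_I}(\lambda_1)>h_b(b)=R_{\Pi_I}$.
- If $b>a_0$, then $\lambda_1/\mu\le a_1/a_0\le\frac12$ on $\Delta_I$. With (5), this gives $h_{\Pi_I}(\lambda_1)\ge\psi(a_1/a_0)>-a_0/3>R_{\Pi_I}$.

So (19) with $i=1$ forces $1\in I$ for every face in the sum.

Proposition 3 now leaves only $I=\{1,d\}$, and hence $\Pi=\omega_{\lambda_1}$. The empirical measures converge to this measure. By (6),
$$\frac1t\ln\|G_t\|\longrightarrow R_\Pi=-\rho(1/\lambda_1).$$
The norms $\|G_t\|$ and $\|X_t-x^*\|$ are comparable, which proves the first claim. For $1<i<d$, the limit in (7) is $h_{\lambda_1}(\lambda_i)-h_{\lambda_1}(\lambda_1)$, which is negative by Proposition 2. ∎

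Replacing $G_t$ by $A^{\ell/2}G_t$ shows that Theorem 2 also holds for the steps
$$\alpha_t=\theta_t\,\frac{G_t^\top A^\ell G_t}{G_t^\top A^{\ell+1}G_t},\qquad \ell\in\mathbb R.$$
These include the randomly relaxed minimal gradient step ($\ell=1$) and the Polyak-type step $2\theta_t(f(X_t)-f(x^*))/\|G_t\|^2$ ($\ell=-1$).

## 6 Non-quadratic functions

Near its minimizer, $f$ resembles its quadratic model. For evolution strategies, Gissler (2026) passes from the model to the function by coupling. Here a compactness argument is enough, because we have a bound for every starting direction.

Define
$$\underline\rho(\kappa)=\min\Big\{\frac1{3\kappa_0},\ \inf_{\kappa_0\le k\le\kappa}\rho(k)\Big\},$$
with $\inf\emptyset=\infty$. We have $\rho(k)\ge1/(3k)$ by (5), and $\sqrt k\,\rho(k)\to c_*$ by Theorem 1. It follows that, for an absolute constant $c>0$,
$$\underline\rho(\kappa)\ge\frac c{\sqrt\kappa}\quad\text{for all }\kappa\ge1,\qquad\quad \lim_{\kappa\to\infty}\sqrt\kappa\,\underline\rho(\kappa)=c_*.$$

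**Theorem 3.** *Let $f$ satisfy the assumptions of Section 2.1, and let $\kappa$ be the condition number of its Hessian at $x^*$. For every $X_0$, the algorithm (1) satisfies, almost surely,*
$$\limsup_{t\to\infty}\frac1t\ln\|X_t-x^*\|\le-\underline\rho(\kappa)\le-\frac c{\sqrt\kappa}.$$

*Proof.* We may assume that $x^*=0$ and $f(0)=0$. Write $\underline\rho=\underline\rho(\kappa)$ and fix $\varepsilon\in(0,\underline\rho)$.

*Step 1: convergence.* The sequence $f(X_t)$ is nonincreasing. When $\theta_t\in[\frac12,\frac32]$, convexity shows that the decrease is at least a quarter of that of the exact line search. As a function of $x$, the latter decrease is lower semicontinuous and positive for $x\neq0$. It is therefore bounded below by a positive constant on each compact set $\{\xi\le f\le f(X_0)\}$ with $\xi>0$. Almost surely $\theta_t\in[\frac12,\frac32]$ infinitely often, so $f(X_t)\to0$.

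*Step 2: the quadratic model.* Let $(Y_t)$ be the algorithm applied to $q(y)=\frac12y^\top Ay$, started at a unit vector $v$. The eigenvalues present in $v$ have ratio at most $\kappa$. If this ratio is at least $\kappa_0$, we use Theorem 2. Otherwise we use (5) and (6). In both cases,
$$\limsup_{t\to\infty}\frac1{2t}\ln q(Y_t)\le-\underline\rho\quad\text{almost surely.}$$
By bounded convergence, there is an integer $T=T_v\ge1$ such that
$$\mathbf E\max\Big\{\frac12\ln\frac{q(Y_T)}{q(v)},\,-\underline\rho\,T\Big\}<-(\underline\rho-\varepsilon)T.\tag{20}$$

*Step 3: perturbation.* Start the algorithm on $f$ at $\delta w$, where $\|w\|=1$. Then $(X_t/\delta)$ is the algorithm applied to $f_\delta(y)=f(\delta y)/\delta^2$, started at $w$. As $\delta\to0$, we have $f_\delta\to q$ and $\nabla f_\delta\to\nabla q$ locally uniformly.

Suppose that $y_\delta\to y\ne0$. For each $\alpha$, the difference $f_\delta(y_\delta-\alpha\nabla f_\delta(y_\delta))-f_\delta(y_\delta)$ tends to $q(y-\alpha Ay)-q(y)$. This limit is negative between $0$ and the value of $\bar\alpha(y)$ for $q$, and positive beyond it. So the endpoints $\bar\alpha$ converge as well.

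Use the same variables $\theta_t$ for both algorithms. By induction, the first $T_v$ rescaled iterates converge almost surely to $Y_1,\dots,Y_{T_v}$ as $(\delta,w)\to(0,v)$. By bounded convergence, (20) remains true with $f(X_T)/f(X_0)$ in place of $q(Y_T)/q(v)$, for all $(\delta,w)$ close enough to $(0,v)$.

*Step 4: conclusion.* Cover the unit sphere by finitely many of these neighborhoods. We obtain $\xi>0$ and a bounded measurable function $T(x)\ge1$ such that the perturbed inequality (20) holds, with $T=T(x)$, from every $x$ with $0<f(x)\le\xi$.

By Step 1, the iterates enter $\{f\le\xi\}$ at a finite time $t_0$ and remain there. Put $t_{j+1}=t_j+T(X_{t_j})$ and
$$Z_j=\max\Big\{\frac12\ln\frac{f(X_{t_{j+1}})}{f(X_{t_j})},\,-\underline\rho\,(t_{j+1}-t_j)\Big\}.$$
These variables are uniformly bounded. Given the past at time $t_j$, the expectation of $Z_j$ is at most $-(\underline\rho-\varepsilon)(t_{j+1}-t_j)$. The strong law for martingales and the monotonicity of $f(X_t)$ give
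$$\limsup_{t\to\infty}\frac1{2t}\ln f(X_t)\le-(\underline\rho-\varepsilon).$$
Finally, $f(x)$ is comparable to $\|x\|^2$ near $0$, and $\varepsilon$ is arbitrary. ∎

## 7 Discussion

Random relaxation changes the order of the asymptotic rate of steepest descent from $1/\kappa$ to $1/\sqrt\kappa$. On quadratics this order is exact. For large $\kappa$, the rate is within a factor $2/c_*<3.5$ of the Chebyshev rate, although the method knows nothing about the spectrum.

As in Akaike's theorem, the gradient is attracted to the two extreme eigenspaces. Within them, however, the zigzag is replaced by a stable Markov chain. Informally, a step cancels the top component to relative accuracy $\kappa^{-1/2}$ with probability of order $\kappa^{-1/2}$. The next step is then of order $1/\lambda_1$ and removes a fixed fraction of the error. Proposition 2 shows that these long steps do not sustain the intermediate components.

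The analysis has three limits.

- It is asymptotic. Proposition 3 gives no useful bound on the time that the intermediate components take to disappear. A finite-time accelerated bound that is uniform over spectra remains open, and our results do not replace the finite-time guarantees known for prescribed schedules.
- We have not computed $\kappa_0$ or $c$.
- Proposition 2 uses the uniform law on $[0,2]$. Other relaxation laws, and deterministic chaotic rules such as that of Barzilai and Borwein, are not covered.

The approach of Chotard et al. (2015) thus carries over from comparison-based search to gradient methods. Bounds on a single iteration miss the effect of rare long steps, whereas the invariant measure of the normalized chain accounts for it exactly.

## References

Akaike, H. (1959). On a successive transformation of probability distribution and its application to the analysis of the optimum gradient method. *Annals of the Institute of Statistical Mathematics*, 11:1–16.

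Altschuler, J. M. and Parrilo, P. A. (2023). Acceleration by stepsize hedging I: multi-step descent and the silver stepsize schedule. arXiv:2309.07879.

Altschuler, J. M. and Parrilo, P. A. (2024). Acceleration by random stepsizes: hedging, equalization, and the arcsine stepsize schedule. arXiv:2412.05790.

Breiman, L. (1960). The strong law of large numbers for a class of Markov chains. *Annals of Mathematical Statistics*, 31:801–803.

Chotard, A., Auger, A., and Hansen, N. (2015). Markov chain analysis of cumulative step-size adaptation on a linear constrained problem. *Evolutionary Computation*, 23(4). arXiv:1510.04409.

de Klerk, E., Glineur, F., and Taylor, A. B. (2017). On the worst-case complexity of the gradient method with exact line search for smooth strongly convex functions. *Optimization Letters*, 11:1185–1199.

Gissler, A. (2026). Linear convergence of evolution strategies to local minima by coupling with quadratic models. arXiv:2611.32263.

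Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*, pages 109–117. Birkhäuser.

Kalousek, Z. (2017). Steepest descent method with random step lengths. *Foundations of Computational Mathematics*, 17:359–422.

MacDonald, L., Murray, R., and Tappenden, R. (2024). On a family of relaxed gradient descent methods for quadratic minimization. arXiv preprint.

Neal, R. M. (2003). Slice sampling. *Annals of Statistics*, 31:705–767.

Pronzato, L., Wynn, H. P., and Zhigljavsky, A. (2000). *Dynamical Search*. Chapman & Hall/CRC.

Pronzato, L. and Zhigljavsky, A. (2011). Gradient algorithms for quadratic optimization with fast convergence rates. *Computational Optimization and Applications*, 50:597–617.

Raydan, M. and Svaiter, B. F. (2002). Relaxed steepest descent and Cauchy–Barzilai–Borwein method. *Computational Optimization and Applications*, 21:155–167.

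Schreiber, S. J., Benaïm, M., and Atchadé, K. A. S. (2011). Persistence in fluctuating environments. *Journal of Mathematical Biology*, 62:655–683.

Touré, C., Auger, A., and Hansen, N. (2023). Global linear convergence of evolution strategies with recombination on scaling-invariant functions. *Journal of Global Optimization*, 86. arXiv:2107.08847.

van den Doel, K. and Ascher, U. (2012). The chaotic nature of faster gradient descent methods. *Journal of Scientific Computing*, 51:560–581.

Young, D. (1953). On Richardson's method for solving linear systems with positive definite matrices. *Journal of Mathematics and Physics*, 32:243–255.

## Appendix

**Proof of Lemma 4.** For $z\in\mathbb C$ with $|z|\le2$, define
$$K_a(z,r)=\int\ln\Big|1-\frac{z^2}{s^2}\Big|\,P_a(r,ds).$$
The positive part of the integrand is $\omega_a$-integrable by (9). Invariance therefore gives
$$\Lambda_a(z)=\int K_a(z,r)\,\omega_a(dr).$$
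We compare $K_a$ with $K_0$ and then estimate $K_0$.

*Step 1: two elementary bounds.* For $\zeta\in\mathbb C$, let $L(\zeta)=\mathbf E\ln|\zeta-\theta|$. We have $\ln(1+y)\le\frac43y^{3/4}$ for $y\ge0$, and $\mathbf E|\zeta-\theta|^{-3/4}\le4$. Hence
$$|L(\zeta)-L(\zeta')|\le\tfrac43|\zeta-\zeta'|^{3/4}\,\mathbf E\big(|\zeta-\theta|^{-3/4}+|\zeta'-\theta|^{-3/4}\big)\le11\,|\zeta-\zeta'|^{3/4}.\tag{21}$$
In particular, $L$ is bounded on bounded sets.

Also, for $(c_0,c_1)\in\mathbb C^2\setminus\{0\}$,
$$\big|\,\mathbf E\ln|c_0-c_1\theta|-\ln(|c_0|+|c_1|)\,\big|\le C.\tag{22}$$
This is immediate if $|c_0|\ge4|c_1|$. Otherwise the expectation equals $\ln|c_1|+L(c_0/c_1)$, with $|c_0/c_1|<4$.

*Step 2: comparison of the kernels.* Put $\mu=\mu_a(r)$ and $\epsilon=a/r$. By (8), the successor $s$ of $r$ satisfies
$$\frac1s=\frac{|\mu-a\theta|}{r\,|\mu-\theta|}.$$
Factoring $1-z^2/s^2$ gives
$$K_a(z,r)=\sum_\pm\mathbf E\ln|c_0^\pm-c_1^\pm\theta|-2L(\mu),\qquad c_0^\pm=\mu\Big(1\pm\frac zr\Big),\quad c_1^\pm=1\pm\epsilon z.$$
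For $a=0$, these quantities become $\bar\mu=r^2/(1+r^2)$, $\bar c_0^\pm=\bar\mu(1\pm z/r)$ and $1$. Since $\mu-\bar\mu=a/(1+r^2)$,
$$|\bar c_0^\pm|\le2,\qquad |\mu-\bar\mu|\le\epsilon/2,\qquad |c_0^\pm-\bar c_0^\pm|\le3\epsilon,\qquad |c_1^\pm-1|\le2\epsilon.$$

If $\epsilon\le\frac14$, then $|c_1^\pm|\ge\frac12$ and $|c_0^\pm/c_1^\pm-\bar c_0^\pm|\le14\epsilon$. So (21) gives $|K_a-K_0|\le C\epsilon^{3/4}$.

If $\epsilon>\frac14$, we use the identity $\mu c_1^\pm-ac_0^\pm=\mu(1-a)$. Together with $a\le\mu$ and the bounds above, it yields
$$1-a\le|c_0^\pm|+|c_1^\pm|\le3+5\epsilon.$$
Then (22) gives $|K_a|\le C\epsilon^{3/4}$, while $|K_0|\le C$.

In both cases $|K_a(z,r)-K_0(z,r)|\le C(a/r)^{3/4}$. By (9),
$$\Lambda_a(z)=\int K_0(z,r)\,\omega_a(dr)+O(a^{3/4}).\tag{23}$$

*Step 3: the limit kernel.* By (11),
$$K_0(z,r)=\frac{J(z,r)+J(z,\hat r)}{r+\hat r},\qquad J(z,\tau)=\int_0^\tau\ln\Big|1-\frac{z^2}{s^2}\Big|\,ds.$$
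We will use the identities
$$\frac2{r+\hat r}=\frac r{1+r^2},\qquad \frac{1/r+1/\hat r}{r+\hat r}=\frac1{2+r^2}.$$

Let $z=iw$. Since $\int_0^\infty\ln(1+w^2/s^2)\,ds=\pi w$, we have $\pi w-w^2/\tau\le J(iw,\tau)\le\pi w$. Therefore
$$\Big|K_0(iw,r)-\pi w\,\frac r{1+r^2}\Big|\le\frac{w^2}{2+r^2}.$$
With (23), this proves the second estimate of the lemma.

Let $z=w$ be real. Direct integration gives $J(w,\tau)=\tau\chi(w/\tau)$, where
$$\chi(y)=(1+y)\ln(1+y)+(1-y)\ln|1-y|.$$
We claim that $0\le\chi(y)\le\frac32y^2$ for all $y\ge0$.

For $y\le1$, we have $\chi(y)=\sum_{k\ge1}y^{2k}/(k(2k-1))$, which lies between $0$ and $(2\ln2)y^2$.

For $y>1$, the function $\chi$ is positive and concave, with derivative $\ln\frac{y+1}{y-1}$. Its tangent at $13/12$ gives
$$\chi(y)\le y\ln25-\ln(144/25).$$
The right side is less than $\frac32y^2$, because $(\ln25)^2<10.4<6\ln(144/25)$. This proves the claim.

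It follows that
$$0\le K_0(w,r)\le\frac{3w^2}{2(2+r^2)}.$$
With (23), this proves the first estimate. ∎
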